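\documentclass[pra,onecolumn]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Co-acceleration of solitons with positive and negative masses: The lifetime and unbounded growth of the kinetic energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We address pairs of solitons with opposite signs of the effective mass, whose joint self-acceleration was previously predicted by means of simulations and the variational approximation. Keeping the radiation field in full, we prove that the coupled Gross-Pitaevskii equations for the envelopes have finite-energy solutions in which the pair moves with a small constant acceleration $a$ for an exponentially long time. The result holds for weak coupling at any separation, and for widely separated solitons at any coupling strength outside of an explicit discrete set. We also prove that this motion cannot be permanent. For weak coupling, the longest possible lifetime $T$, measured in the energy norm, obeys the sharp law $a\ln T\rightarrow (2/9)\min_{j}\kappa _{j}^{3}/M_{j}^{2}$, where $\kappa _{j}$ and $M_{j}$ are the inverse widths and absolute values of the effective masses. Finally, we show that, for generic finite-energy inputs (in the sense of the Baire category), the root-mean-square momentum is unbounded, and is not even bounded by any prescribed function $o(t/\ln t)$. No input produces growth faster than linear, hence this rate is optimal up to the logarithm.
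\end{abstract}

\maketitle

\section{Introduction}

Wave packets which accelerate without an external force have been known since the discovery of Airy solutions of the Schr\"{o}dinger equation \cite{Berry}. These waves, like their nonlinear counterparts \cite{Kaminer}, have an infinite norm, and their truncated versions spread out \cite{Siv}. Localized self-accelerating modes may be supported by a microwave background which supplies the momentum \cite{Qin}. In a closed system, the natural candidate is a pair of objects with positive and negative masses \cite{Bondi}. Such a ``diametric drive'' was proposed \cite{Batz} and observed \cite{Wimmer} for optical pulses. Later works addressed it in liquid crystals \cite{Alberucci} and in numerical relativity \cite{Shirokov}.

The version in which both partners are solitons was introduced by Sakaguchi and Malomed \cite{SM}, for a binary Bose-Einstein condensate in an optical lattice (see also review \cite{review}). Using simulations and the variational approximation (VA), they found co-acceleration at the border between shuttle motion and splitting of the pair. The VA predicts that this regime lasts indefinitely. However, the VA omits radiation, while in the accelerating frame each soliton is subject to a linear potential, through which it can tunnel, cf. Refs. \cite{Gorbach,Granot}. Moreover, the energy of the system is sign-indefinite, so it does not control deviations from the soliton shape.

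To the best of our knowledge, the existence of long-lived co-accelerating solutions has not been proved, and their lifetime has not been found. The closest rigorous results concern other models. Bambusi and Maspero \cite{BM} controlled a single soliton in a weak external potential for times longer than any inverse power of its strength. Schwinte and Thomann \cite{ST} found unbounded orbits, which are steadily traveling waves, in lowest-Landau-level equations coupled with opposite signs.

The aim of this work is to settle both issues for the envelope equations of Ref. \cite{SM}, and to find how fast the diametric drive can build up kinetic energy on the infinite time interval. All the results are analytical, and none of them assumes stability of the pair.

The model is formulated in Section II. In Section III we construct the co-accelerating solutions and derive lower and upper bounds for their lifetime. In Section IV these solutions are used to prove generic, almost linear growth of the root-mean-square momentum. Section V summarizes the findings and their limitations.

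\section{The model and the accelerating reference frame}

The envelope wave functions obey the equations \cite{SM}
\begin{eqnarray}
i\Phi _{t} &=&-\frac{1}{2M_{1}}\Phi _{xx}-\left( G_{1}|\Phi |^{2}+\Gamma |\Psi |^{2}\right) \Phi ,  \notag \\
i\Psi _{t} &=&\frac{1}{2M_{2}}\Psi _{xx}-\left( \Gamma |\Phi |^{2}-G_{2}|\Psi |^{2}\right) \Psi ,  \label{GP}
\end{eqnarray}
with positive $M_{1,2}$, $G_{1,2}$ and $\Gamma $. We write $\Vert \cdot \Vert $ and $\langle \cdot ,\cdot \rangle $ for the $L^{2}$ norm and scalar product. Finite-energy states are those in the Sobolev space $H^{1}(\mathbb{R})$. Norms $N_{1}=\Vert \Phi \Vert ^{2}$ and $N_{2}=\Vert \Psi \Vert ^{2}$ are conserved. Therefore, the standard Strichartz theory \cite{Cazenave}, which is insensitive to the signs in Eq. (\ref{GP}), yields a unique global solution for each $H^{1}$ input, depending continuously on it.

The frame moving with acceleration $a>0$ is introduced by
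\begin{equation}
\{\Phi ,\Psi ^{\ast }\}=\exp \left[ iM_{1,2}\left( atx-a^{2}t^{3}/3\right) \right] u_{1,2}(y,t),\qquad y=x-at^{2}/2.  \label{boost}
\end{equation}
With $k\equiv 3-j$ and $\Gamma _{1}=-\Gamma _{2}=\Gamma $, this gives
\begin{equation}
i\partial _{t}u_{j}=-\frac{1}{2M_{j}}\partial _{y}^{2}u_{j}+M_{j}ay\,u_{j}-W_{j}u_{j},\qquad W_{j}=G_{j}|u_{j}|^{2}+\Gamma _{j}|u_{k}|^{2}.  \label{u}
\end{equation}
We fix $m>0$ and take free solitons which satisfy the balance condition of Ref. \cite{SM}, $M_{1}N_{1}=M_{2}N_{2}=m$:
\begin{equation}
Q_{j}=\frac{\kappa _{j}}{\sqrt{M_{j}G_{j}}}\,\mathrm{sech}\left[ \kappa _{j}(y-\xi _{j})\right] ,\qquad \kappa _{j}=\frac{mG_{j}}{2}.  \label{Q}
\end{equation}
The rear soliton is centered at $y=0$, and the front one at $y=\Delta >0$. We also define
\begin{equation}
S_{j}=\frac{\kappa _{j}^{3}}{3M_{j}^{2}},\qquad S=\min (S_{1},S_{2}),\qquad \kappa =\min (\kappa _{1},\kappa _{2}).
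\end{equation}

The acceleration is small in two limits:

(I) \emph{weak coupling}, $\Gamma \rightarrow 0$ at any fixed $\Delta $;

(II) \emph{large separation}, $\Delta \rightarrow \infty $ at any fixed nonexceptional $\Gamma $.

\noindent To define the latter term, let $\sigma _{j}(\sigma _{j}+1)=2M_{j}\Gamma _{j}/(M_{k}G_{k})$, with $\sigma _{1}>0$. The coupling is \emph{nonexceptional} if neither $\sigma _{1}$ nor $\sigma _{1}-G_{1}/G_{2}$ is a nonnegative integer.

The acceleration will be found to be $a=a_{0}[1+o(1)]$. In case (I), and in case (II) with $\kappa _{1}=\kappa _{2}$, the rear soliton is the one in $\Phi $, and
\begin{equation}
a_{0}=\frac{\Gamma }{m}\int Q_{1}^{2}\,(Q_{2}^{2})^{\prime }\,dy>0.  \label{a0}
\end{equation}
In case (II) with $\gamma \equiv \kappa _{j}/\kappa _{k}<1$, the deformation of the tail of the broader soliton, $j$, contributes at the leading order, and
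\begin{equation}
a_{0}=\frac{4\kappa _{j}^{3}}{M_{j}^{2}}|\mathcal{R}|e^{-2\kappa _{j}\Delta },\qquad \mathcal{R}=\frac{\Gamma _{E}(-\gamma )\Gamma _{E}(1+\gamma +\sigma _{j})\Gamma _{E}(\gamma -\sigma _{j})}{\Gamma _{E}(\gamma )\Gamma _{E}(1+\sigma _{j})\Gamma _{E}(-\sigma _{j})}.  \label{a0R}
\end{equation}
Here $\Gamma _{E}$ is Euler's gamma function, and $\mathcal{R}$ is real, finite and nonzero. Soliton $j$ is placed at the rear if $\mathcal{R}>0$, and at the front otherwise.

We say that a solution \emph{co-accelerates at rate} $a$ \emph{up to time} $T$ if, for $0\leq t\leq T$ and $j=1,2$,
\begin{equation}
\min_{\varphi }\Vert u_{j}(t)-e^{i\varphi }Q_{j}\Vert _{H^{1}(\mathbb{R})}\leq a^{1/3},\qquad \Vert u_{j}(t)\Vert _{H^{1}(y<-a^{-1/2})}\leq a^{2/3}.  \label{def}
\end{equation}
Thus, the solitons keep their shapes and separation, and the wake behind them stays weak. Below, positive constants $C$ and $c$, and those implied by $\lesssim $, $\asymp $ and $O(\cdot )$, remain fixed in the limit under consideration.

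\section{Co-accelerating pairs: existence and lifetime}

Our first result is the following.

\medskip\noindent\textbf{Theorem 1.} \emph{For each $\theta >0$, the following holds sufficiently far in limit (I) or (II).}

\emph{(a) There is a finite-energy solution of Eq. (\ref{GP}) which co-accelerates at a rate $a=a_{0}[1+o(1)]$ up to time $T=\exp [(2S/3-\theta )/a]$.}

\emph{(b) If any solution co-accelerates at a rate $a\in [a_{0}/2,2a_{0}]$ up to time $T$, then $T\leq \exp [(2S_{r}/3+\theta )/a]$. Here $r$ is either index in case (I), and the index of the rear soliton in case (II).}
\medskip

In case (I), and in case (II) with $S_{r}=S$, the longest lifetime therefore satisfies
\begin{equation}
a\ln T\rightarrow \frac{2}{9}\min_{j}\frac{\kappa _{j}^{3}}{M_{j}^{2}}.  \label{law}
\end{equation}
This law has a simple interpretation. The tunneling flux is $\sim e^{-2S/a}$, and the emitted waves fall behind with relative velocities up to $aT$. The kinetic energy of the wake is then $\sim e^{-2S/a}T^{3}$, up to powers of $a$, and it ceases to be small at time (\ref{law}). Part (a) is proved in subsections A--C, and part (b) in subsection D.

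\subsection{Stationary profiles with exponentially small tails}

Fix $0<\theta <S/3$ and a large constant $A$, and set
\begin{equation}
R=A/a,\qquad R_{1}=a^{-1}\max_{j}(\kappa _{j}/M_{j})^{2},\qquad \varepsilon =e^{-(S-\theta )/a}.
\end{equation}
We show here that, for some $a=a_{0}[1+o(1)]$ and bounded $\omega _{j}$, Eq. (\ref{u}) has a solution $e^{i\omega _{j}t}U_{j}(y)$ on $|y|\leq R$, with real $U_{j}$ such that
\begin{gather}
\Vert U_{j}-Q_{j}\Vert _{H^{2}(-R,R)}\lesssim \sqrt{a},\qquad \Vert U_{j}\Vert _{H^{1}(-R,-a^{-1/2})}\lesssim a,  \label{U1} \\
|U_{j}|+|U_{j}^{\prime }|\leq \varepsilon \quad \text{at }|y|\geq R_{1},\qquad |U_{j}|+|U_{j}^{\prime }|\leq e^{-\kappa y/2}\quad \text{at }y\geq R_{1}.  \label{U2}
\end{gather}

We need an elementary bound for systems $\phi ^{\prime \prime }=(V+W)\phi $, where $V$ is a diagonal matrix with bounded, real, monotone entries $V_{l}$, and $W$ is any matrix. For $\nu >0$, set $K_{l}^{2}=\max (-V_{l},\nu ^{2})$. Gronwall's inequality for $\sum_{l}(|\phi _{l}^{\prime }|^{2}+K_{l}^{2}|\phi _{l}|^{2})$ shows that $|\phi |+|\phi ^{\prime }|$ is amplified over an interval by at most
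\begin{equation}
C^{\prime }\exp \left\{ \frac{C}{\nu }\int \left[ \max_{l}(V_{l}+\nu ^{2})_{+}+|W|\right] dy\right\} .  \label{ODE}
\end{equation}
Here $C$ is absolute, and $C^{\prime }$ depends only on $\nu $ and $\sup |V|$. In particular, $V$ adds nothing to the exponent in the region where all $V_{l}<-\nu ^{2}$.

\emph{An auxiliary problem.} Fix a small $\nu $. Let $V_{j}=\kappa _{j}^{2}+2M_{j}^{2}a(y-\xi _{j})$, define $y_{j}$ by $V_{j}(y_{j})=\nu ^{2}$, and let $I_{0}=[-2A/a_{0},2A/a_{0}]$. Denote by $\tilde{V}_{j}$ the potential $V_{j}$ continued by constants to the left of $y_{j}$ and to the right of $I_{0}$. We treat as parameters
\begin{equation}
a\in [a_{0}/2,2a_{0}],\qquad |b_{j}|\leq a_{0}^{2},\qquad \Pi _{j}\in C(I_{0}),\quad |\Pi _{j}|\leq a_{0}^{4},  \label{par}
\end{equation}
with $\Pi _{j}=0$ outside of $I_{0}$. We seek $\tilde{U}_{j}=Q_{j}+r_{j}\in H^{2}(\mathbb{R})$ and numbers $\delta _{j},c_{j}$ satisfying
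\begin{gather}
-\tilde{U}_{j}^{\prime \prime }+(\tilde{V}_{j}+\delta _{j})\tilde{U}_{j}-2M_{j}\left[ G_{j}\tilde{U}_{j}^{2}+\Gamma _{j}(\tilde{U}_{k}^{2}+\Pi _{k})\right] \tilde{U}_{j}=c_{j}Z_{j},  \label{aux} \\
\langle r_{j},Q_{j}^{\prime }\rangle =0,\qquad M_{j}\Vert \tilde{U}_{j}\Vert ^{2}=m+b_{j}.  \notag
\end{gather}
Here $Z_{j}$ is a fixed smooth, odd, compactly supported function of $y-\xi _{j}$, with $\langle Z_{j},Q_{j}^{\prime }\rangle =1$.

Up to terms which vanish in the limit, the linearization in $(r_{j},\delta _{j},c_{j})$ is
\begin{equation}
\left( -\partial _{y}^{2}+\tilde{V}_{j}-6M_{j}G_{j}Q_{j}^{2}-2M_{j}\Gamma _{j}Q_{k}^{2}\right) r_{j}+\delta _{j}Q_{j}-c_{j}Z_{j},
\end{equation}
supplemented by $\langle r_{j},Q_{j}^{\prime }\rangle $ and $\langle r_{j},Q_{j}\rangle $. This map has Fredholm index zero, and its inverse is uniformly bounded. Indeed, suppose that a normalized sequence is mapped to a sequence tending to zero. Its weak limit around $\xi _{j}$ solves the homogeneous problem for one free soliton. That limit vanishes, along with $\delta _{j}$ and $c_{j}$, because the kernel of the free operator is spanned by $Q_{j}^{\prime }$ and $dN_{j}/d\kappa _{j}\neq 0$ \cite{Weinstein}. In case (II), a nonzero weak limit around $\xi _{k}$ would be a bound state with energy $-\kappa _{j}^{2}$ in potential $-\sigma _{j}(\sigma _{j}+1)\kappa _{k}^{2}\,\mathrm{sech}^{2}(\kappa _{k}y)$. For $j=2$ this potential is repulsive. For $j=1$ its levels are $-\kappa _{2}^{2}(\sigma _{1}-n)^{2}$, with integer $0\leq n<\sigma _{1}$, and they miss $-\kappa _{1}^{2}$ for nonexceptional $\Gamma $. Thus $r_{j}\rightarrow 0$ near both solitons, and then $\tilde{V}_{j}\geq \nu ^{2}$ gives $r_{j}\rightarrow 0$ in $H^{2}$, a contradiction.

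The residual of $Q_{j}$ in Eq. (\ref{aux}) is $O(\eta )$, where $\eta =\Gamma (\Vert Q_{1}Q_{2}^{2}\Vert +\Vert Q_{1}^{2}Q_{2}\Vert )$. One has $\eta \asymp \Gamma $ in case (I) and $\eta \asymp e^{-\kappa \Delta }$ in case (II), so that $a_{0}\lesssim \eta \lesssim \sqrt{a_{0}}$. The contraction principle yields a solution which depends continuously on parameters (\ref{par}), with
\begin{equation}
\Vert r_{j}\Vert _{H^{2}}+|\delta _{j}|+|c_{j}|\lesssim \eta .  \label{r}
\end{equation}

\emph{The interaction force.} Uniformly in the parameters,
\begin{equation}
F\equiv \Gamma _{j}\int \tilde{U}_{j}^{2}\,(\tilde{U}_{k}^{2})^{\prime }dy=ma_{0}[1+o(1)],  \label{F}
\end{equation}
the integral expression being the same for both $j$. By Eq. (\ref{r}), replacing $\tilde{U}$ by $Q$ changes $F$ by $O(\eta ^{2})$. This proves Eq. (\ref{F}) in case (I), and in case (II) with $\kappa _{1}=\kappa _{2}$, where $a_{0}\asymp \Delta \eta ^{2}$.

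In case (II) with $\kappa _{j}<\kappa _{k}$, the force is set by scattering of the tail of soliton $j$ on soliton $k$, cf. Ref. \cite{Martel}. Here $\Vert Q_{j}^{2}Q_{k}\Vert =o(\eta )$. Hence any local limit of $r_{k}/\eta $ around $\xi _{j}$ solves the homogeneous equation and vanishes. It follows that all terms in $F$ which contain $r_{k}$ are $o(\eta ^{2})$. Let $j$ be the rear soliton, and temporarily put the origin at $\xi _{k}$. Then
\[
\frac{\sqrt{M_{j}G_{j}}}{2\kappa _{j}}e^{\kappa _{j}\Delta }\tilde{U}_{j}\rightarrow \psi ,\qquad -\psi ^{\prime \prime }+\kappa _{j}^{2}\psi =2M_{j}\Gamma _{j}Q_{k}^{2}\psi ,\qquad \psi -e^{-\kappa _{j}y}\in H^{2}.
\]
The convergence is locally uniform and dominated by $C(1+e^{-\kappa _{j}y})$. The limit is proportional to $e^{-\kappa _{j}y}\,{}_{2}F_{1}(-\sigma _{j},1+\sigma _{j};1+\gamma ;[1-\tanh \kappa _{k}y]/2)$. The hypergeometric connection formula \cite{DLMF} gives $\psi =e^{-\kappa _{j}y}+[\mathcal{R}+o(1)]e^{\kappa _{j}y}$ at $y\rightarrow -\infty $. Therefore,
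\[
2M_{j}\Gamma _{j}\int \psi ^{2}(Q_{k}^{2})^{\prime }dy=\left[ \psi ^{\prime 2}-\kappa _{j}^{2}\psi ^{2}\right] _{-\infty }^{+\infty }=4\kappa _{j}^{2}\mathcal{R}.
\]
Reversing the order of the solitons reverses the force. This yields Eq. (\ref{F}) with $a_{0}$ given by Eq. (\ref{a0R}).

\emph{The tails.} Outside of $[-C,\Delta +C]$, the total potential in Eq. (\ref{aux}) exceeds $\tilde{V}_{j}-\nu ^{2}/4$. Since $\tilde{V}_{j}^{\prime }=O(a)$, the comparison principle gives
\begin{equation}
|\tilde{U}_{j}|+|\tilde{U}_{j}^{\prime }|\lesssim \exp \left( -\left\vert \int^{y}\sqrt{\tilde{V}_{j}-\nu ^{2}/2}\,dy^{\prime }\right\vert \right) ,  \label{Agmon}
\end{equation}
where the integral starts at the nearest end of that interval. At $y=y_{j}$ its modulus is $[S_{j}-O(\nu ^{2})-o(1)]/a$.

We set $U_{j}=\tilde{U}_{j}$ at $y\geq y_{j}$, and continue $U_{j}$ leftwards through $I_{0}$ as the solution of the linear equation
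\[
-U_{j}^{\prime \prime }+(V_{j}+\delta _{j})U_{j}=2M_{j}\left[ G_{j}(\tilde{U}_{j}^{2}+\Pi _{j})+\Gamma _{j}(\tilde{U}_{k}^{2}+\Pi _{k})\right] U_{j}.
\]
By Eq. (\ref{ODE}), the amplification is at most $C^{\prime }e^{C\nu ^{3}/a}$. For $\nu $ small enough in terms of $\theta $, Eqs. (\ref{r}) and (\ref{Agmon}) then give Eqs. (\ref{U1}) and (\ref{U2}).

\emph{Self-consistency.} Multiplying Eq. (\ref{aux}) by $\tilde{U}_{j}^{\prime }$ and integrating, we obtain
\[
c_{j}\langle Z_{j},\tilde{U}_{j}^{\prime }\rangle =M_{j}\left[ F-a(m+b_{j})+e_{j}\right] ,
\]
where $e_{j}=O(a_{0}^{4})$ comes from $\Pi _{k}$ and from the regions where $\tilde{V}_{j}$ is constant. Consider the map
\[
(a,b_{j},\Pi _{j})\mapsto (F/m,\;e_{j}/a,\;U_{j}^{2}-\tilde{U}_{j}^{2}).
\]
It is continuous and sends the closed convex set (\ref{par}) into itself. Its image is precompact, because the new $\Pi _{j}$ are bounded in $C^{1}(I_{0})$. By Schauder's theorem it has a fixed point. There $c_{j}=0$ and $\tilde{U}_{j}^{2}+\Pi _{j}=U_{j}^{2}$, so $U_{j}$ is the required profile.

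\subsection{Solution of the linearized equations}

It remains to cut off the tails and correct the resulting error. The linearized system may have growing modes, so we do not solve its initial-value problem. Instead, we use the freedom to choose the input.

Let $\chi $ be a smooth cutoff, equal to $1$ at $|y|\leq R-1$ and to $0$ at $|y|\geq R$, and let $\bar{U}_{j}=\chi U_{j}$. The substitution $u_{j}=e^{i\omega _{j}t}(\bar{U}_{j}+d_{j})$ turns Eq. (\ref{u}) into
\begin{gather}
Ld\equiv (i\partial _{t}-H+B)d=f_{-}+f_{+}+\mathcal{N}(d),\qquad H_{j}=\frac{p^{2}}{2M_{j}}+M_{j}ay+\omega _{j},  \label{d} \\
(Bd)_{j}=(2G_{j}\bar{U}_{j}^{2}+\Gamma _{j}\bar{U}_{k}^{2})d_{j}+G_{j}\bar{U}_{j}^{2}d_{j}^{\ast }+\Gamma _{j}\bar{U}_{j}\bar{U}_{k}(d_{k}+d_{k}^{\ast }),  \notag
\end{gather}
where $p=-i\partial _{y}$. The nonlinearity $\mathcal{N}$ consists of terms of types $\bar{U}d^{2}$ and $d^{3}$. The sources $f_{\mp }$ are smooth, independent of $t$, and supported on unit intervals at $y=\mp R$. Together with their derivatives, they are $O(\varepsilon )$ and $O(e^{-\kappa R/2})$, respectively.

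We work at $0\leq t\leq T\equiv \exp [(2S/3-2\theta )/a]$. Fix $0<\lambda \leq \kappa /2$ so small that
\[
K\equiv \max_{j}\exp [\lambda ^{3}/(2M_{j}^{2}a)]\leq e^{\theta /(2a)}.
\]
Let weight $n(y)$ be equal to $1$ at $y\leq -R$, to $e^{\lambda (y+R)}$ at $-R\leq y\leq -R/2$, and to $n_{\infty }=e^{\lambda R/2}$ at $y\geq -R/2$. We use the norms
\begin{equation}
|f|_{\ast }=\Vert f_{y}\Vert +T\Vert f\Vert ,\qquad \Vert f\Vert _{(\alpha )}=\sup_{0\leq t\leq T}|n^{\alpha }f(t)|_{\ast }.
\end{equation}
Note that $\sup_{y}|f|\leq T^{-1/2}|f|_{\ast }$.

\emph{Free waves.} Define $\chi _{\mp }(p)=\frac{1}{2}\mathrm{erfc}(\pm p/p_{0})$, with $p_{0}^{2}=2M_{j}^{2}a/\lambda $ in component $j$, and
\begin{equation}
\mathcal{G}f(t)=-i\int_{0}^{t}e^{-i(t-s)H}\chi _{-}(p)f(s)\,ds+i\int_{t}^{T}e^{-i(t-s)H}\chi _{+}(p)f(s)\,ds.
\end{equation}
Then $(i\partial _{t}-H)\mathcal{G}f=f$. Waves moving to the left are emitted by the source, and those moving to the right are absorbed by it. A remote source therefore hardly affects the solitons. This is a smoothed version of the splitting used by Kenig, Ponce and Vega \cite{KPV}.

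Dropping index $j$, the Avron-Herbst formula \cite{AH} states that $(e^{-i\tau H}f)(y)$ is equal to $e^{-iMa\tau y}(e^{-i\tau p^{2}/2M}f)(y+a\tau ^{2}/2)$, up to a constant phase. Conjugation by $e^{\lambda y}$ replaces $p$ by $p+i\lambda $, and $|\chi _{-}(p+i\lambda )|\leq \exp [(\lambda ^{2}-p_{+}^{2})/p_{0}^{2}]$. Hence, at $\tau \geq 0$, operator $e^{\lambda y}e^{-i\tau H}\chi _{-}e^{-\lambda y}$ is a momentum shift by $Ma\tau $, composed with a Fourier multiplier whose modulus is at most
\begin{equation}
\exp \left( -\frac{\lambda a\tau ^{2}}{2}+\frac{\lambda \tau p}{M}+\frac{\lambda ^{2}-p_{+}^{2}}{p_{0}^{2}}\right) \leq e^{\lambda ^{2}/p_{0}^{2}}\leq K.  \label{mult}
\end{equation}
The same holds for $\chi _{+}$ at $\tau \leq 0$. Momentum shifts with $|\tau |\leq T$ are uniformly bounded in $|\cdot |_{\ast }$. Since $n\asymp \min (1+e^{\lambda (y+R)},n_{\infty })$, a smooth splitting of $f$ at $y=-R/2$ gives
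\begin{equation}
\Vert \mathcal{G}f\Vert _{(1)}\lesssim K\int_{0}^{T}|nf|_{\ast }\,dt.  \label{G}
\end{equation}

There is a better bound for $f_{-}$. The Fourier transform of $\mathcal{G}f_{-}$ is dominated by $\int_{-T}^{T}|\hat{f}_{-}(p+Ma\tau )|d\tau $. This function is $O(\varepsilon /a)$ in $L^{\infty }$ and $O(\varepsilon T)$ in $L^{1}$, hence $O(\varepsilon \sqrt{T/a})$ in $L^{2}$. We treat the derivative by $|p|\leq |p+Ma\tau |+MaT$, and the weight by Eq. (\ref{mult}). The result is
\begin{equation}
\Vert \mathcal{G}f_{-}\Vert _{(1)}\lesssim Ka^{-1/2}T^{3/2}\varepsilon =Ka^{-1/2}e^{-2\theta /a}.  \label{Gf}
\end{equation}

Split $B=B_{c}+B_{t}$ smoothly into a core part, supported at $|y|\leq R_{1}+1<R/2$, and a tail part, supported at $|y|\geq R_{1}$. The coefficients of $B_{t}$ and their first derivatives are $O(\varepsilon ^{2})$, and $KT\varepsilon ^{2}\rightarrow 0$. Thus $\tilde{\mathcal{G}}=(1+\mathcal{G}B_{t})^{-1}\mathcal{G}$ is a right inverse of $L-B_{c}$, with $\Vert \tilde{\mathcal{G}}f\Vert _{(1)}\leq 2\Vert \mathcal{G}f\Vert _{(1)}$.

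\emph{Sources in the core.} For $g$ supported in the core, we now construct a real-linear operator $\mathcal{C}$ such that
\begin{equation}
L\mathcal{C}g=g,\qquad \Vert \mathcal{C}g\Vert _{(0)}\leq e^{C_{0}/a}\Vert g\Vert _{(0)}.  \label{C}
\end{equation}
The essential point is that $C_{0}$ \emph{does not depend on} $A$. Its value may increase from line to line, absorbing powers of $T$, $K$ and $1/a$.

Extend $g$ by zero outside of $[0,T]$, and regard $(d,d^{\ast })$ as four independent components. A solution $(d^{+},d^{-})$ of this complexified system gives solution $[d^{+}+(d^{-})^{\ast }]/2$ of the original one. The Fourier transform in $t$ along the line $\mathrm{Im}\,z=1/T$ produces
\begin{equation}
(E_{z}+B)\hat{d}=\hat{g},\qquad E_{z}=\mathrm{diag}(\pm z-H_{j}).  \label{z}
\end{equation}

Consider first $|\mathrm{Re}\,z|\geq \Lambda $, with a large constant $\Lambda $. The kernel of $(z-H_{j})^{-1}$ is $\mathrm{const}\cdot a^{-1/3}\mathrm{Ai}(\zeta _{>})\mathrm{Ai}(e^{2\pi i/3}\zeta _{<})$. Here $\zeta =(2M_{j}^{2}a)^{1/3}[y+(\omega _{j}-z)/(M_{j}a)]$ is evaluated at the larger and smaller of the two points. The kernel for $-z$ follows by complex conjugation. We use the standard bounds \cite{DLMF}
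\[
|\mathrm{Ai}^{(l)}(\zeta )|\lesssim (1+|\zeta |)^{l/2-1/4}\exp \left( -\tfrac{2}{3}\mathrm{Re}\,\zeta ^{3/2}\right) ,\qquad l=0,1,\quad |\arg \zeta |\leq \pi .
\]
Because $\mathrm{Re}\,\zeta ^{3/2}$ does not decrease with $y$, the product of the two exponential factors is at most $1$. Each kernel is therefore bounded by $C\varrho (y)\varrho (y^{\prime })$, and its $y$-derivative by $C\varrho (y^{\prime })/\varrho (y)$, where
\[
\varrho =\left( a^{2/3}+|\pm z-\omega _{j}-M_{j}ay|\right) ^{-1/4}.
\]
Let $\bar{\varrho}$ be the largest of these four functions. In the core $\bar{\varrho}^{2}\lesssim \Lambda ^{-1/2}$, so
\[
\int |B|\bar{\varrho}^{2}dy\lesssim \Lambda ^{-1/2}+a^{-1/3}R\varepsilon ^{2}.
\]
For large $\Lambda $, independent of $A$, equation $h+BE_{z}^{-1}h=\hat{g}$ is then solved by iteration in the norm $\int \bar{\varrho}|h|dy$, with $h$ supported on $[-R,R]$. On this interval, all values of the four functions $\varrho $ agree within a factor $O(a^{-1/6})$, uniformly in $z$. The equation and the kernel bounds thus give $\Vert h\Vert _{H^{1}}\lesssim a^{-C}\Vert \hat{g}\Vert _{H^{1}}$. We set $\hat{d}=E_{z}^{-1}h$. The $H^{1}$ norm of $E_{z}^{-1}$ is $O(T^{2})$, since that of $e^{-i\tau H}$ is $O(1+|\tau |)$.

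For $|\mathrm{Re}\,z|<\Lambda $, we integrate Eq. (\ref{z}) as an ordinary differential equation, from zero data at $y=R_{1}+1$ down to $y=-R$. Equation (\ref{ODE}) applies with $\nu =1$, with $B$ and $\mathrm{Im}\,z$ included in $W$. Its exponent is at most $C_{0}/a$ independently of $A$, because all $V_{l}<-1$ at $y<-C\Lambda /a$. Hence $\Vert \hat{d}\Vert _{H^{2}(y>-R)}\leq e^{C_{0}/a}\Vert \hat{g}\Vert $. Multiplying this solution by $\chi $ creates an error supported on $[-R,-R+1]$.

Adding the two frequency ranges and using Plancherel's theorem, we obtain $Ld=g+f_{e}$, where $f_{e}$ is that error. Both $d$ and $f_{e}$ are bounded in $L^{2}([0,T];H^{1})$ by $e^{C_{0}/a}\Vert g\Vert _{(0)}$. Duhamel's formula, started at a time when $\Vert d\Vert _{H^{1}}$ does not exceed its mean, gives a bound of the same form for $\Vert d\Vert _{(0)}$. Now,
\[
L(d-\tilde{\mathcal{G}}f_{e})=g-B_{c}\tilde{\mathcal{G}}f_{e},\qquad \Vert B_{c}\tilde{\mathcal{G}}f_{e}\Vert _{(0)}\leq n_{\infty }^{-1}e^{C_{0}/a}\Vert g\Vert _{(0)},
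\]
because $n\asymp 1$ on the support of $f_{e}$, while $n=n_{\infty }$ in the core. For large $A$ the last factor is below $1/2$, and a Neumann series yields Eq. (\ref{C}).

\emph{The full right inverse.} We fix $A$ so large that $n_{\infty }^{1/3}\geq \max (2e^{C_{0}/a},1/\varepsilon )$ and $\kappa A/4>2S$. Operator $J=\tilde{\mathcal{G}}-\mathcal{C}B_{c}\tilde{\mathcal{G}}$ then satisfies
\begin{equation}
LJf=f,\qquad \Vert Jf\Vert _{(2/3)}\lesssim \left( 1+n_{\infty }^{2/3}e^{C_{0}/a}n_{\infty }^{-1}\right) \Vert \tilde{\mathcal{G}}f\Vert _{(1)}\lesssim \Vert \mathcal{G}f\Vert _{(1)}.  \label{J}
\end{equation}

\subsection{The exact finite-energy solution}

We solve $d=J[f_{-}+f_{+}+\mathcal{N}(d)]$ in the ball $\Vert d\Vert _{(2/3)}\leq \rho \equiv e^{-\theta /a}$. By Eqs. (\ref{G}), (\ref{Gf}) and (\ref{J}), the two sources contribute
\[
O\left( Ka^{-1/2}e^{-2\theta /a}+KT^{2}e^{-\kappa R/4}\right) =o(\rho ).
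\]
For the nonlinear terms, we write $n\bar{U}d^{2}=(n^{-1/3}\bar{U})(n^{2/3}d)^{2}$ and $nd^{3}=n^{-1}(n^{2/3}d)^{3}$. By Eq. (\ref{U2}) and the choice of $A$, function $n^{-1/3}\bar{U}$ and its derivative are $O(\varepsilon )$ everywhere. Using $\sup |f|\leq T^{-1/2}|f|_{\ast }$, we find
\[
\Vert J\mathcal{N}(d)\Vert _{(2/3)}\lesssim KT\left( \varepsilon T^{-1/2}\rho ^{2}+T^{-1}\rho ^{3}\right) =o(\rho ).
\]
Likewise, the Lipschitz constant is $O(K\varepsilon T^{1/2}\rho +K\rho ^{2})=o(1)$.

The fixed point gives an exact solution of Eq. (\ref{u}) in $C([0,T];H^{1})$, with $\Vert u_{j}-e^{i\omega _{j}t}\bar{U}_{j}\Vert _{H^{1}}\lesssim e^{-\theta /a}$. Together with Eqs. (\ref{U1}) and (\ref{U2}), this implies conditions (\ref{def}). Since $\theta $ is arbitrary, Theorem 1(a) is proved.

\subsection{The upper bound for the lifetime}

Let any solution satisfy conditions (\ref{def}). Shortening the time interval if necessary, we may assume $T\leq e^{S_{r}/a}$. We use positive commutators with exponential weights, a method which originates in linear spectral theory \cite{FH}.

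Take one component $u$ and a smooth bounded function $q(y)\geq 0$. Then $v=u\exp (-\int^{y}q\,dy^{\prime })$ obeys
\begin{equation}
v_{t}=-i\left( \frac{p^{2}}{2M}+\mathcal{V}-W\right) v-\frac{qp+pq}{2M}v,\qquad \mathcal{V}=May-\frac{q^{2}}{2M}.  \label{v}
\end{equation}
The identities below are computed for Schwartz inputs, and extend to $H^{1}$ by continuity.

\emph{Step 1: the norm of the wake is small.} Let $q=\tilde{q}(ay)$ in both components, with $\tilde{q}$ supported in $(-s_{0},-1)$ and $\tilde{q}\tilde{q}^{\prime }\leq \min_{j}M_{j}^{2}/2$. A large fixed $s_{0}$ allows $\int \tilde{q}\geq 2S_{r}$. We normalize the weight to be $1$ at $y\leq y_{\ast }\equiv -s_{0}/a$. It is then at most $T^{-2}$ at $y\geq -1/a$. Equation (\ref{v}) gives
\begin{equation}
M\frac{d}{dt}\langle v,pv\rangle =-\int \left[ 2q|v_{y}|^{2}+\left( M^{2}a-qq^{\prime }-\frac{q^{\prime \prime }}{2}\right) |v|^{2}\right] dy+M\int W_{y}|v|^{2}dy.  \label{Mor}
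\end{equation}
Let $P=\sum_{j}\langle v_{j},pv_{j}\rangle $ and $Y=\sum_{j}\Vert v_{j}\Vert ^{2}$, so that $|P|\lesssim \sqrt{Y}$.

The region $y>-1/a$ contributes $O(T^{-4})$ to the last integral. In the region $y<-1/a$, the second condition (\ref{def}) gives $\sup (|\mathbf{u}||\mathbf{v}|)\lesssim a^{2/3}\sqrt{Y}$, where $\mathbf{u}=(u_{1},u_{2})$ and $\mathbf{v}=(v_{1},v_{2})$. The contribution of this region is thus at most $C\int |\mathbf{u}||\mathbf{u}_{y}||\mathbf{v}|^{2}dy\lesssim a^{4/3}Y$. As $q^{\prime \prime }=O(a^{2})$, we conclude that $dP/dt\leq -caY+CT^{-4}$.

Multiply this by the square of a time cutoff which equals $1$ on $[T/3,2T/3]$, vanishes at $0$ and $T$, and has derivative $O(1/T)$. Integration by parts and the Cauchy-Schwarz inequality yield
\begin{equation}
\int_{T/3}^{2T/3}N_{w}\,dt\lesssim \frac{1}{a^{2}T},\qquad N_{w}(t)\equiv \int_{y<y_{\ast }}|\mathbf{u}|^{2}dy\leq Y.  \label{wake}
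\end{equation}

\emph{Step 2: tunneling cannot be suppressed.} Now take $u=u_{r}$ and $M=M_{r}$, with the origin at $\xi _{r}$. In both cases of Theorem 1(b), the position of the other soliton is bounded from below. Choose $q=f^{2}$, $f=\tilde{f}(ay)$, where $\tilde{f}(s)$ is smooth, vanishes at large negative $s$, and is positive at $s\geq -s_{0}$. We require $\tilde{q}=\tilde{f}^{2}$ to equal a constant $q_{0}>\kappa _{r}$ in a neighborhood of $[0,\infty )$, and to satisfy
\[
\max \tilde{q}\tilde{q}^{\prime }<M^{2},\qquad \int_{-\infty }^{0}\tilde{q}\,ds\leq S_{r}+\theta .
\]
Such a function is a small modification of $(\kappa _{r}^{2}+2M^{2}s)_{+}^{1/2}$ at $s<0$, whose integral is $S_{r}$. Then $\mathcal{V}^{\prime }\geq ca$. We normalize the weight to be $1$ at $y=0$. Its square is then at most $\Omega \equiv e^{2(S_{r}+\theta )/a}$, and $X\equiv \Vert v\Vert ^{2}\lesssim \Omega $.

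Instead of $p$, we use the bounded observable $b=p/\langle p\rangle $, where $\langle p\rangle =\sqrt{1+p^{2}}$. Its derivative is $\langle p\rangle ^{-3}$. Since $qp+pq=2fpf$,
\[
\frac{d}{dt}\langle v,bv\rangle =\langle v,i[\mathcal{V}-W,b]v\rangle -\frac{1}{M}\langle v,(bfpf+fpfb)v\rangle .
\]
Functions $f$ and $\mathcal{V}$ depend on $ay$, with bounded derivatives. The semiclassical calculus \cite{Zworski} therefore applies, with small parameter $a$: each commutator gains one factor of $a$ and one derivative in $p$. In particular, $\mathcal{K}=[b,f]$ is an operator of order $a\langle p\rangle ^{-3}$, and
\begin{eqnarray*}
i[\mathcal{V},b] &=&-\langle p\rangle ^{-3/2}\mathcal{V}^{\prime }\langle p\rangle ^{-3/2}+O(a^{2}\langle p\rangle ^{-3}), \\
bfpf+fpfb-2fpbf &=&[\mathcal{K},pf]-if^{\prime }\mathcal{K}=O(a^{2}\langle p\rangle ^{-3}),
\end{eqnarray*}
in the sense of quadratic forms. With $w=fv$, this gives
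\begin{equation}
\frac{d}{dt}\langle v,bv\rangle \leq -c\mathcal{D}+2|\langle Wv,bv\rangle |,\qquad \mathcal{D}\equiv \langle w,p^{2}\langle p\rangle ^{-1}w\rangle +a\Vert \langle p\rangle ^{-3/2}v\Vert ^{2}.  \label{comm}
\end{equation}
Next, $1+|p|\lesssim p^{2}\langle p\rangle ^{-1}+\langle p\rangle ^{-3}$, $dX/dt=-(2/M)\langle w,pw\rangle $, and $f\geq c$ at $y\geq y_{\ast }$. Hence
\begin{equation}
\Vert w\Vert ^{2}+|dX/dt|\lesssim \mathcal{D}/a,\qquad X\lesssim \mathcal{D}/a+\Omega N_{w}.  \label{X}
\end{equation}
Splitting $w$ into parts with $|p|\leq 1$ and $|p|>1$, we also obtain
\begin{equation}
\Vert w\Vert _{L^{2}(y,y+1)}\leq \Vert w\Vert _{L^{2}(0,1)}+C\sqrt{(1+|y|)\mathcal{D}}.  \label{Poin}
\end{equation}
As $a\rightarrow 0$, function $|w|$ converges on bounded intervals to $\sqrt{q_{0}}e^{-q_{0}y}Q_{r}$, uniformly in $t$. This limit grows exponentially at $y\rightarrow -\infty $, because $q_{0}>\kappa _{r}$. Equation (\ref{Poin}) therefore forces $\inf_{t}\mathcal{D}\rightarrow \infty $.

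It remains to bound the last term in Eq. (\ref{comm}). At $y<y_{\ast }$ we have $|W|\lesssim \sqrt{N_{w}}$, so this region contributes $O(\sqrt{N_{w}}X)$. At $y>y_{\ast }$, identity $fbv=bw-\mathcal{K}v$ shows that the $L^{2}$ norm of $bv$ is $O(\sqrt{\mathcal{D}})$. In the same region $|Wv|\lesssim (Q_{1}^{2}+Q_{2}^{2}+a^{2/3})|w|$, and $a^{2/3}\Vert w\Vert =o(\sqrt{\mathcal{D}})$ by Eq. (\ref{X}). For any fixed large $\ell $, using Eq. (\ref{Poin}) at $y<-\ell $ gives
\[
\Vert (Q_{1}^{2}+Q_{2}^{2})w\Vert \leq Ce^{q_{0}\ell }+Ce^{-\kappa \ell }\sqrt{\mathcal{D}}.
\]
Since $\mathcal{D}\rightarrow \infty $ and $\ell $ is arbitrary, this norm is $o(\sqrt{\mathcal{D}})$ too. Thus,
\begin{equation}
\frac{d}{dt}\langle v,bv\rangle \leq -c(1+\mathcal{D})+C\sqrt{N_{w}}\,X,\qquad |\langle v,bv\rangle |\leq X.  \label{main}
\end{equation}

\emph{Step 3: comparison of the two estimates.} Set $T^{\prime }=a^{3}T$. We may assume $aT^{\prime }\geq 1$, as otherwise there is nothing to prove. By Eq. (\ref{wake}), there is an interval $I$ of length $T^{\prime }$ on which the mean of $N_{w}$ is $O[(aT)^{-2}]$. In particular, $\int_{I}\sqrt{N_{w}}dt\lesssim a^{2}$.

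On any $[t_{1},t_{2}]\subset I$, Eq. (\ref{X}) gives $\sup X\leq X(t_{1})+(C/a)\int \mathcal{D}dt$. The last term of the differential inequality (\ref{main}) can then be absorbed, leaving
\[
\int_{t_{1}}^{t_{2}}(1+\mathcal{D})dt\lesssim X(t_{1})+X(t_{2}).
\]
Consequently, the integral of $1+\mathcal{D}$ over the middle third of a subinterval of $I$ is at most a constant times the mean of $X$ over that subinterval. We apply this three times, starting from $I$ and $X\lesssim \Omega $, and estimating each subsequent mean of $X$ by Eq. (\ref{X}). The successive bounds for the integral are $C\Omega $, $C\Omega /(aT^{\prime })$, and $C\Omega /(aT^{\prime })^{2}$. The last one implies $T^{\prime 3}\lesssim \Omega /a^{2}$, which proves Theorem 1(b).

\section{Unbounded growth of the kinetic energy}

The Hamiltonian of Eq. (\ref{GP}) contains the kinetic energies of the two components with opposite signs. It therefore does not bound
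\[
D(t)=\left( \Vert \Phi _{x}\Vert ^{2}+\Vert \Psi _{x}\Vert ^{2}\right) ^{1/2},
\]
which is the root-mean-square momentum, up to a conserved factor. Theorem 1 determines its fastest growth up to a logarithm.

\medskip\noindent\textbf{Theorem 2.} \emph{(a) Every finite-energy solution obeys $D(t)\leq D(0)+C(1+|t|)$, where $C$ depends only on the norms and on the coefficients of Eq. (\ref{GP}).}

\emph{(b) Let $\Gamma $ be nonexceptional, and let $0<g(t)=o(t/\ln t)$. Then $\limsup_{t\rightarrow \infty }D(t)/g(t)=\infty $ for a generic set of inputs, i.e., for a countable intersection of open dense subsets of $H^{1}\times H^{1}$.}

\emph{(c) For the same $\Gamma $, there is a dense set of inputs for which $D(t)\geq t/(\ln t)^{1+\theta }$ at all sufficiently large $t$, for each $\theta >0$.}

\subsection{The universal upper bound}

Consider an interval $I=[t_{0},t_{0}+\tau ]$, where $\tau $ is small and depends only on the norms and coefficients. For $u=\Phi $ or $\Psi ^{\ast }$, the Strichartz estimates \cite{Cazenave} bound $(i\partial _{t}+\partial _{x}^{2}/2M)u$ in $L^{1}(I;L^{2})$ by $C$, and its $x$-derivative by $CD(t_{0})$. Free solutions $\phi _{1,2}$ with the same mass satisfy the Ozawa-Tsutsumi estimate \cite{OT},
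\[
\Vert |\partial _{x}|^{1/2}(\phi _{1}^{\ast }\phi _{2})\Vert _{L_{t,x}^{2}}\lesssim \Vert \phi _{1}(0)\Vert \,\Vert \phi _{2}(0)\Vert .
\]
By Duhamel's formula, $|\partial _{x}|^{1/2}W$ and $|\partial _{x}|^{1/2}(u^{\ast }u_{x})$ are then bounded in $L^{2}(I\times \mathbb{R})$ by $C$ and $CD(t_{0})$, respectively. The identity
\[
\frac{d}{dt}\Vert u_{x}\Vert ^{2}=2\int W_{x}\,\mathrm{Im}(u^{\ast }u_{x})\,dx
\]
now gives $D^{2}(t)\leq D^{2}(t_{0})+CD(t_{0})$ on $I$. Hence $D(t)\leq D(t_{0})+C$, and iteration proves part (a).

\subsection{Generic inputs}

We use weak continuity of the flow: if inputs converge weakly in $H^{1}$, so do the solutions, uniformly on finite time intervals. Indeed, by part (a) and Eq. (\ref{GP}), the solutions are bounded in $H^{1}$ and their time derivatives in $H^{-1}$. By compactness, subsequences converge locally uniformly to bounded solutions with the limit input. Such a solution is unique, by Gronwall's inequality in $L^{2}$.

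Equation (\ref{GP}) is invariant under the scaling $(\Phi ,\Psi )\mapsto \mu (\Phi ,\Psi )(\mu x,\mu ^{2}t)$. Apply it, with $\mu \leq 1$, to the solution of Theorem 1(a) in case (II), taking $\theta =S/3$. By Eqs. (\ref{boost}) and (\ref{def}), the resulting pair $\Xi _{\mu ,a}$ satisfies
\begin{equation}
\Vert \Xi _{\mu ,a}(0)\Vert _{H^{1}}\lesssim \mu ^{1/2},\qquad \Vert \partial _{x}\Xi _{\mu ,a}(t)\Vert \geq c\mu ^{7/2}at\quad \text{at}\quad 0\leq t\leq t_{\mu ,a}\equiv \mu ^{-2}e^{S/(3a)}.  \label{seed}
\end{equation}

Let $\mathcal{O}_{l}$ be the set of inputs for which $D(t)>l\,g(t)$ at some $t>l$. It is open. To see that it is dense, take any input $Z$ and any small $\mu $. At $t=t_{\mu ,a}$ we have $a\geq S/(3\ln t)$. For small enough $a$, Eq. (\ref{seed}) thus gives $t>l$ and $\Vert \partial _{x}\Xi _{\mu ,a}(t)\Vert >l\,g(t)$.

Now consider the input $Z(x)+\Xi _{\mu ,a}(x-x_{0},0)$. As $x_{0}\rightarrow \infty $, the corresponding solution, translated back by $x_{0}$, converges weakly to $\Xi _{\mu ,a}$. The norm is weakly lower semicontinuous, so this input belongs to $\mathcal{O}_{l}$ for large $x_{0}$. Its distance from $Z$ is $O(\mu ^{1/2})$. The intersection of all $\mathcal{O}_{l}$ is the set required in part (b). This use of the Baire category for unbounded orbits follows Hani \cite{Hani}.

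\subsection{Growth at all large times}

For $l\geq l_{0}$, take pairs $\Xi _{l}$ with $\mu _{l}=l^{-4}$ and with $a_{l}$ within a factor of $2$ of $8^{-l}$. This is possible because $a_{0}$ takes all small values as $\Delta $ varies. Let $t_{l}=t_{\mu _{l},a_{l}}$. We add these pairs to an arbitrary input one by one, at positions $x_{l}$, and denote the resulting solution by $Z(x,t)$. By weak continuity, each new pair can be placed so far away that
\begin{equation}
\mathrm{Re}\,\langle \partial _{x}Z(\cdot +x_{l},t),\partial _{x}\Xi _{l}(t)\rangle >\tfrac{1}{2}\Vert \partial _{x}\Xi _{l}(t)\Vert ^{2},\qquad 0\leq t\leq t_{l},  \label{relay}
\end{equation}
holds for it and remains true for all the earlier ones.

The series of inputs converges in $H^{1}$, and its sum is $O(1/l_{0})$. The limit solution satisfies the nonstrict form of Eq. (\ref{relay}) for every $l$. At $t_{l-1}\leq t\leq t_{l}$ we have $a_{l}\gtrsim 1/\ln t$ and $l\lesssim \ln \ln t$. Equations (\ref{seed}) and (\ref{relay}) therefore give
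\begin{equation}
D(t)\geq \frac{c\,t}{\ln t\,(\ln \ln t)^{14}}
\end{equation}
at all large $t$, which proves part (c).

\section{Conclusion}

We have shown that the co-acceleration of solitons with positive and negative masses is realized by exact finite-energy solutions of the envelope equations, for times exponentially long in $1/a$. At small $a$ this regime is never permanent, contrary to what the VA suggests. Its longest lifetime is given by Eq. (\ref{law}) for weak coupling, and also for large separation if $S_{r}=S$. In the remaining case, the lower and upper bounds have different constants in the exponent. Weak and remote pairs make the kinetic energy of generic solutions unbounded, at a rate which is optimal up to a logarithm.

Several limitations should be stressed. The long-lived solutions start from specially prepared inputs, and their stability is not asserted. The lifetime refers to the energy-norm criterion (\ref{def}), so the solitons may remain recognizable for longer. Lastly, the results concern Eq. (\ref{GP}). In an actual optical lattice, the acceleration eventually carries the wave packets out of the range where the effective masses are constant.

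It would be interesting to extend the analysis to the system with gravity \cite{SM}. Another open question is whether a single pair can gain an unlimited velocity while its separation slowly grows. Theorem 1 suggests an acceleration $\sim 1/\ln t$ for such a regime.

\end{document}
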